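# The Low-Lying Spectrum Of A Calogero-Sutherland Type Model For Branched Polymers

Claude

*Autonomous unpublished manuscript*

Jatkar and Khare related an anharmonic Calogero-Sutherland type Hamiltonian to the matrix model of touching random surfaces, but their Jastrow function is not normalizable at the critical points. We study the true spectrum, for every value of the inverse square coupling. We prove that the Hamiltonian has a quantum phase transition exactly on the critical curve of the matrix model. Its large $N$ gap closes with exponent $1/2$, $1/3$ or $1/4$ in the branched polymer, crossover and pure gravity cases, and we find the amplitudes. On the branched polymer line we also obtain the double scaling limit of every low level, which is governed by supersymmetric quantum mechanics with a cubic superpotential.

---

The ground states of Calogero-Sutherland models [1] are closely tied to random matrices. Jatkar and Khare [2] extended this tie to the quartic matrix model with a trace-squared term. That model has branched polymer, crossover and pure gravity critical points, with susceptibility exponents $1/2$, $1/3$ and $-1/2$ [3]. With $X=\sum y_i^2$, their Hamiltonian is

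$$
\begin{aligned}
H={}&-\sum_i\frac{\partial^2}{\partial y_i^2}+\sum_{i<j}\frac{2\lambda(\lambda-1)}{(y_i-y_j)^2}+BX+AX^2+CX^3\\
&+A'\sum_i y_i^4+B'\sum_i y_i^6+C'X\sum_i y_i^4+D'\sum_{i<j}(y_i-y_j)^2 .
\end{aligned}\tag{1}
$$

The correspondence in [2] identifies a squared wave function with the matrix integrand at $\lambda=1$. At the critical points this function is not square integrable, so it is not the ground state. Here we show that all three critical behaviours nevertheless appear in the spectrum of (1), for every $\lambda>0$.

Some special cases have been studied. Defining an unstable matrix model through such a Hamiltonian is the idea of Marinari and Parisi [4]. Their cubic single-trace model is a free fermion system, and the exponent $1/4$ below is the one obtained for it by WKB methods [5]. Without the second line of (1) the problem is radial, like the $O(N)$ vector models of [6]. Trace-squared terms were treated in the partition function in [7], and in a different matrix Hamiltonian at $N=\infty$ in [8]. The $N=\infty$ Langevin flow in single-trace quartic potentials is studied in [9]. We know of no earlier determination of the spectrum of (1) at the crossover or along the branched polymer line, where it is neither free nor radial.

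The function

$$
\psi=\prod_{i<j}|y_i-y_j|^\lambda\exp\Big(-\alpha X-\beta X^2-\gamma\sum_i y_i^4\Big)
$$

solves $H\psi=E_*\psi$ with $E_*=2\alpha(N+\lambda N(N-1))$, provided

$$
\begin{gathered}
A=16\alpha\beta,\quad C=16\beta^2,\quad A'=16\alpha\gamma,\quad B'=16\gamma^2,\quad C'=32\beta\gamma,\quad D'=4\lambda\gamma,\\
B=4\big[\alpha^2-3\gamma(1+\lambda(N-1))-\beta(N+2+\lambda N(N-1))\big].
\end{gathered}
$$

(The coefficient of $\lambda\gamma$ in $B$ is half of that printed in [2].) We set

$$
\alpha=\frac t4,\qquad \beta=-\frac{h}{8\lambda N^2},\qquad \gamma=-\frac{g}{8\lambda N},\qquad y_i=\sqrt{\lambda N}\,x_i ,
$$

and fix $g,h\ge0$ with $g+h>0$. This range contains the three critical points of [2]. Let $L=N^{-1}\sum\delta_{x_i}$ and $m=L(x^2)$. On the sector $x_1<\dots<x_N$, the measure $\psi^2dx$ is proportional to the infinite measure $d\mu=e^{-S}dx$, where

$$
S=-2\lambda\sum_{i<j}\log|x_i-x_j|+\lambda N\sum_i\Big(\frac{t x_i^2}{2}-\frac{g x_i^4}{4}\Big)-\frac{\lambda hN^2m^2}{4}.
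$$

On wave functions $\phi\psi$, the operator $H-E_*$ is defined by closing the form

$$
\mathcal E(\phi)=\frac1{\lambda N}\int|\nabla\phi|^2d\mu\qquad\text{in }L^2(\mu)
$$

on restrictions of $C_c^\infty(\mathbb R^N)$. We write its levels as $\varepsilon_0\le\varepsilon_1\le\cdots$. From now on $c$ and $C$ denote positive constants independent of $N$.

We recall the planar solution [3,10]. For $0<s\le(3g)^{-1/2}$ put

$$
\rho(dx)=\frac{M(x)}{2\pi}\sqrt{4s-x^2}\,dx,\qquad M(x)=\frac1s+gs-gx^2,\qquad \tau=\frac1s+3gs .
$$

With $U_\tau(x)=\tau x-gx^3$, the resolvent $G(z)=\int\rho(dx)/(z-x)$ obeys

$$
U_\tau(z)-2G(z)=M(z)\sqrt{z^2-4s}.\tag{2}
$$

Since $\rho(x^2)=s-gs^3$, the self-consistency condition $\tau=t-h\rho(x^2)$ reads $t=T$, where

$$
T=\frac1s+3gs+h(s-gs^3),\qquad \frac{dT}{ds}=-\frac{(1-3gs^2)(1-hs^2)}{s^2},\qquad \frac{dT}{d\tau}=1-hs^2. \tag{3}
$$

The minimum $t_c$ of $T$ is attained at $s_c=\max(3g,h)^{-1/2}$. The critical point is of branched polymer, crossover or pure gravity type according as $h>3g$, $h=3g$ or $h<3g$.

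Write $M_0=M(0)$, $M_1=M(2\sqrt s)$, $q=\sqrt{M_1/M_0}$ and $r(x)=x/M(x)$. Let $z_0$ be the positive zero of $M$, with $z_0=\infty$ if $g=0$. Elementary integration gives

$$
K:=\rho(r^2)=\frac{4s^2}{(\sqrt{M_0}+\sqrt{M_1})^2},\qquad J:=\rho(r')=s\,\frac{3-q}{1+q}.
$$

Our results are as follows. They hold for every fixed $\lambda>0$.

**(A)** *For large $N$, $\varepsilon_0\ge cN^2$ if $t<t_c$, and $\varepsilon_0\le e^{-cN}$ if $t>t_c$.*

**(B)** *As $\delta=t-t_c\downarrow0$, both $\liminf_N(\varepsilon_1-\varepsilon_0)$ and $\limsup_N(\varepsilon_1-\varepsilon_0)$ are asymptotic to*

$$
\begin{cases}
h^{-1/4}\big(\sqrt{h+g}+\sqrt{h-3g}\big)^2\Big(\dfrac{\delta}{h-3g}\Big)^{1/2}, & h>3g,\\[3mm]
\dfrac23\,(6h\delta)^{1/3}, & h=3g,\\[3mm]
4\Big(\dfrac{4g^2\sqrt{3g}\;\delta}{3g-h}\Big)^{1/4}, & h<3g.
\end{cases}\tag{4}
$$

**(C)** *Let $h>3g$, rescale so that $h=1$, and evaluate $K,J$ at $s_c=1$. Fix $\sigma\in\mathbb R$ and put*

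$$
\ell=\Big(\frac{4(1-3g)}{\lambda N^2}\Big)^{1/3},\qquad t=2+2g+\Big(\frac1\lambda-1\Big)\frac JN+\frac{\sigma\ell^2}{1-3g}.
$$

*Then for every fixed $k\ge0$*

$$
\varepsilon_k=\frac{\ell}{(1-3g)K}\,\big(e_k(\sigma)+o(1)\big),\tag{5}
$$

*where $e_0<e_1<\cdots$ are the eigenvalues of $-d^2/dY^2+(Y^2-\sigma)^2-2Y$ on the line.*

The operator in (C) is Witten's Hamiltonian [11] with superpotential $W=Y^3/3-\sigma Y$. Since $e^{-W}$ is not normalizable, $e_0>0$. The true ground state energy in this window therefore exceeds $E_*$ by an amount of order $N^{-2/3}$.

To prove these statements we show that low energy states live near a planar solution, and then reduce the problem there to one variable. Put $U=U_{t-hm}$ and

$$
b_i=-\frac{\partial_iS}{\lambda N}=\frac2N\sum_{j\ne i}\frac1{x_i-x_j}-U(x_i).
$$

For a vector field $w$, expand $\int|\nabla\phi+\lambda Nw\phi|^2d\mu\ge0$ and integrate by parts. The weight vanishes at collisions, so

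$$
\mathcal E(\phi)\ge\int\Big[\operatorname{div}w+\lambda N\sum_i w_i(b_i-w_i)\Big]\phi^2\,d\mu. \tag{6}
$$

Let $v[x,y]=(v(x)-v(y))/(x-y)$. For $w_i=v(x_i)$ we have $\operatorname{div}w+\lambda N\sum w_ib_i=\lambda N^2\Lambda_v$, where

$$
\Lambda_v=(L\otimes L)(v[\cdot,\cdot])-L(Uv)+\Big(\frac1\lambda-1\Big)\frac{L(v')}N. \tag{7}
$$

We denote the quadratic Wasserstein distance by $W_2$, and the set of planar solutions with $T=t$ by $\mathcal S(t)$.

**(I)** *If $t_N\to t$, $\|\phi_N\|=1$ and $\mathcal E(\phi_N)=o(N^2)$, then $\mathcal S(t)$ is nonempty and $W_2(L,\mathcal S(t))\to0$ in probability under $\phi_N^2\mu$.*

First take $w_i=-U(x_i)/2$ in (6). Since $U[x,y]\le t$ and $\operatorname{div}w\ge-Nt/2$,

$$
\frac{\mathcal E(\phi)}{\lambda N^2}\ge\int\Big(\tfrac14L(U^2)-C\Big)\phi^2d\mu\ge\int\Big(c\,m^3+c\,g^2L(x^6)-C\Big)\phi^2d\mu. \tag{8}
$$

Thus $H$ is confining, and the laws of $(L,m)$ are tight.

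Next take $w_i=\kappa\,v(x_i)\tanh\Lambda_v$ with $v\in C_c^\infty$. If $g=0$ we also allow $v=x$. Differentiating the factor $\tanh\Lambda_v$ contributes $O(1+m^2)$ to the divergence. Hence (6) and (8) give $\limsup\int\Lambda_v\tanh\Lambda_v\,\phi_N^2d\mu\le C\kappa$ for all $\kappa>0$, so $\Lambda_v\to0$ in probability.

Every limit point $(\rho,\bar m)$ therefore satisfies $(\rho\otimes\rho)(v[\cdot,\cdot])=\rho(U_\tau v)$ almost surely, with $\tau=t-h\bar m$. By approximation we may take $v=(z-x)^{-1}$, and we get

$$
(U_\tau-2G)^2=U_\tau^2-4\int U_\tau[z,x]\,\rho(dx),
$$

a real polynomial in $z$. If $g=0$, the choice $v=x$ gives $\tau\bar m=1$, and $\rho$ is the semicircle with $s=\bar m$.

If $g>0$, then $\bar m=\rho(x^2)$ by (8). Analyticity of $G$ off the real axis gives

$$
U_\tau-2G=P(z)\prod_{j=1}^{2n}(z-a_j)^{1/2},
$$

with distinct real $a_j$, $n\ge1$, and a real polynomial $P=-gz^{3-n}+\cdots$. Positivity of $\rho$ requires $P\ge0$ on the rightmost cut and alternating signs on successive cuts. Together with its signs at $\pm\infty$, this gives $P$ at least $n+1$ sign changes. Hence $n=1$.

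For the cut $|x-x_0|\le2\sqrt s$, expansion at infinity gives

$$
x_0(\tau-gx_0^2-6gs)=0,\qquad P=\tau-g(x^2+x_0x+x_0^2+2s).
$$

If $x_0\ne0$, then $P=g(4s-x^2-x_0x)$ is negative at the end of the cut farther from the origin, which is impossible. So $x_0=0$, and normalization gives $P=M$ with $M_1\ge0$.

In both cases $\rho\in\mathcal S(t)$ and the second moments converge. This proves (I), and with it the first half of (A).

Statement (I) does not exclude a few particles far from the cut, and these need a separate argument. Fix a planar solution $\rho_*$ with $3gs_*^2<1$, and let $e=2\sqrt{s_*}$ be its edge. We shall use three frequencies, evaluated at $s_*$:

$$
\omega_e=2\sqrt{M_0M_1},\qquad \omega_-=\omega_e\max\Big(\frac12,\,1-\frac{9q}8\Big),\qquad \omega_b=\frac{2(1-hs^2)}{hK}.
$$

For $h=0$ we set $\omega_b=\infty$.

**(II)** *Let $R>e$ and $0<\omega<\omega_e$. If $d$ and $|t-T(s_*)|$ are small and $N$ is large, then $\mathcal E(\phi)\ge\omega\|\phi\|^2$ for all $\phi$ supported in $\{W_2(L,\rho_*)<d,\ \max|x_i|>R\}$.*

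We construct a field $w$ for the right of the cut. The field used in (6) is the sum of $w$ and its mirror image, which act on different particles.

Choose $a>0$ with $e+5a<\min(R,z_0)$, and let $0<p<a$. Put $k(u)=\chi(u/p)/u$, where $\chi$ is smooth, even, supported in $[-1,1]$, equal to one near zero and nonincreasing for $u>0$. Split the drift as

$$
b_i=\tilde b(x_i)+\frac2N\sum_{j\ne i}k(x_i-x_j),\qquad \tilde b(x)=2\int\Big(\frac1{x-y}-k(x-y)\Big)L(dy)-U(x).
$$

By (2), on $x\ge e+a$ the function $\tilde b$ is close to $b_*=-M\sqrt{x^2-e^2}$. The error is $o(1)x$, and the error in the derivative is $o(1)$, as $d$ and $t-T(s_*)$ tend to zero. In particular $\tilde b\le-c_0$ on $[e+a,e+4a]$, with $c_0>0$ independent of $p$. For $g>0$ we have $b_*'(z_0)=\omega_e$, so $\tilde b$ has a simple zero $z$ near $z_0$.

Call the $n\ge N/2$ particles below $e+4a$ inner, and the others outer. Let $\xi_1<\dots<\xi_n$ be the zeros of the $n$th Hermite polynomial, rescaled so that their limiting semicircle law $\varsigma$ is supported on $[e+a,e+2a]$. Stieltjes' relation for these zeros reads

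$$
\frac1n\sum_{j\ne i}\frac1{\xi_i-\xi_j}=\mathrm{p.v.}\!\int\frac{\varsigma(dy)}{\xi_i-y}.
$$

Subtract the smooth kernel $1/u-k(u)$ from both sides. Since the density of $\varsigma$ is Hölder of order $1/2$, we obtain, uniformly in $i$,

$$
\Big|\frac2N\sum_{j\ne i}k(\xi_i-\xi_j)\Big|\le C\sqrt p+o(1)\le\frac{c_0}4 \tag{9}
$$

for small $p$ and large $N$.

Fix $\omega'\in(\omega,\omega_e)$ and a small $\kappa\le c_0/4$. Let $\theta$ be a nondecreasing $C^1$ function with $\theta=0$ on $(-\infty,0]$, $\theta=\kappa$ on $[a,\infty)$ and $\theta'\le C\theta^{2/3}$. Define

$$
w_i=\begin{cases}-\theta_i:=-\theta(x_i-\xi_i), & i\text{ inner},\\ \max\{-\kappa,\min\{\kappa,\omega'(x_i-z)\}\}, & i\text{ outer}.\end{cases}
$$

If $g=0$, take $w_i=-\kappa$ for outer particles. For small $\kappa$, the normal component of $w$ equals $-\kappa$ on both sides of each surface $x_i=e+4a$. Hence (6) acquires no surface terms.

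The kernel $k$ contributes $\frac2N\sum_{i>j}(w_i-w_j)k(x_i-x_j)$ to $\sum w_ib_i$. A pair containing an outer particle contributes nonnegatively, because $w_i\ge w_j$ whenever $0<x_i-x_j<p$. For two inner particles, monotonicity of $\theta$ and of $k$ on $u>0$ gives

$$
(\theta_i-\theta_j)\,k(x_i-x_j)\le(\theta_i-\theta_j)\,k(\xi_i-\xi_j).
$$

By (9), the whole sum is at least $-\frac{c_0}4\sum\theta_i$. Each inner particle thus contributes at least $\lambda Nc_0\theta_i/2-C\theta_i^{2/3}\ge-C/N^2$ to the bracket in (6).

For an outer particle, $\omega'<\omega_e$ and the smallness of $\kappa$ imply $w_i(\tilde b(x_i)-w_i)\ge0$. If $|w_i|=\kappa$, this quantity is at least $c\kappa^2$, and the particle contributes at least $cN$. Otherwise $\partial_iz=O(1/N)$, and the particle contributes at least $\partial_iw_i=\omega'-O(1/N)$. There is at least one outer particle on one of the two sides, so (II) follows.

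We turn to the neighbourhood

$$
\Omega=\{x_1<\dots<x_N:\ \max|x_i|<R,\ W_2(L,\rho_*)<d\}.
$$

On ordered configurations $W_2(L,\rho_*)$ is the $L^2$ distance between quantile functions. It is therefore a convex Lipschitz function of $x$, and $\Omega$ is convex.

Let $S_\tau$ be the action with $h=0$ and $t=\tau$. Let $\mu_\tau$ be the probability measure proportional to $e^{-S_\tau}$ on $\Omega$, for $\tau\in I=[\tau_*-\iota,\tau_*+\iota]$. We regard $\rho,M,r,T,K,J$ as functions of $\tau$.

**(III)** *Given $\eta>0$, choose $R-e$, then $d$, then $\iota$ small enough. Uniformly for $\tau\in I$ and large $N$,*

$$
\operatorname{Hess}S_\tau\ge(1-\eta)\lambda N\omega_-\quad\text{on }\Omega, \tag{10}
$$

$$
\mu_\tau(m)=\rho_\tau(x^2)+\Big(\frac1\lambda-1\Big)\frac JN+O(N^{-2}), \tag{11}
$$

*and, for Lipschitz $\phi$ vanishing near the two outer boundaries of $\Omega$,*

$$
\partial_\tau\mu_\tau(\phi)=-\frac12\mu_\tau\Big(\sum_ir(x_i)\partial_i\phi\Big)+O\big(\mu_\tau(\phi^2)^{1/2}\big). \tag{12}
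$$

Define $\Xi v(x)=U_\tau(x)v(x)-2\int v[x,y]\rho_\tau(dy)$. On the cut this equals $2\,\mathrm{p.v.}\!\int v(y)\rho_\tau(dy)/(x-y)$. Partial fractions and analytic continuation then give

$$
\Xi(1/M)=x,\qquad \Xi r=x^2-2s,\qquad \Xi(M^{-2})=q\,r. \tag{13}
$$

For $v>0$ we have $(u_i-u_j)^2\ge(v_i-v_j)(u_i^2/v_i-u_j^2/v_j)$. Replace $(x_i-x_j)^{-2}$ in the Hessian by the smaller kernel $((x_i-x_j)^2+p^2)^{-1}$. We find that $\operatorname{Hess}S_\tau/\lambda N$ is bounded below by the minimum over $x=x_i$ of

$$
U_\tau'(x)+\frac2{v(x)}\int\frac{v(x)-v(y)}{(x-y)^2+p^2}\,L(dy). \tag{14}
$$

Now $v(x)-v(y)=(x-y)v'(x)-(x-y)^2\partial_xv[x,y]$, and $2\operatorname{Re}G(x+ip)\to U_\tau(x)$ uniformly on the cut. So for $L=\rho_*$ and $\tau=\tau_*$, expression (14) tends uniformly on the cut to $(\Xi v)'/v$ as $p\to0$.

By (13), the choice $v=M^{-2}$ gives $(\Xi v)'/v=\omega_e-qM\ge\omega_e/2$. The choice $v=M^{-2}+(M_0M)^{-1}$ gives

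$$
\frac{(\Xi v)'}v=\omega_e+\frac{M^2/M_0-3qM}{1+M/M_0}\ge\omega_e\Big(1-\frac{9q}8\Big).
$$

For fixed $p$, (14) is continuous in $(x,L,\tau)$, and (10) follows. The use of the repulsion to offset a nonconvex potential is in the spirit of [12].

By the Brascamp-Lieb and Bakry-Émery inequalities [13], (10) implies

$$
\operatorname{Var}_\tau\phi\le\frac{\mu_\tau(|\nabla\phi|^2)}{(1-\eta)\lambda N\omega_-}. \tag{15}
$$

It also implies Gaussian tails, with variance $O(1)$, for $\sum F(x_i)$ with $F$ Lipschitz.

We also use the large deviation bounds for log-gases [14]. Suppose the potentials converge uniformly on a compact interval, and the limiting effective potential is minimal only on the support of the equilibrium measure. Then a fixed deviation of $L$ from that measure, or of an extreme particle from its support, has probability at most $e^{-cN}$. By (2) this applies on $[-R,R]$. It holds uniformly in $\tau\in I$ because the potential may depend on $N$. Cutoffs near the outer boundaries of $\Omega$ therefore cost only $O(e^{-cN})$.

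Put $\Theta=N(L-\rho_\tau)$. For the action $S_\tau$, equation (7) becomes

$$
N\Lambda_v=-\Theta(\Xi v)+\Big(\frac1\lambda-1\Big)L(v')+\frac1N(\Theta\otimes\Theta)(v[\cdot,\cdot]), \tag{16}
$$

and integration by parts gives $\mu_\tau(\Lambda_v)=O(e^{-cN})$.

We now apply the usual loop equation bootstrap [14]. Let $\Gamma$ be a contour around $[-R,R]$ that leaves $\pm z_0$ outside. Put $\beta(z)=\mu_\tau\Theta((z-\cdot)^{-1})$ and $\mathcal B=\max_\Gamma|\beta|$.

For $v=r$ we have $r[x,y]=(M_0+gxy)/M(x)M(y)$. Then (13), (15), (16) and Cauchy's formula give $\mu_\tau\Theta(x^2)=O(1+\mathcal B^2/N)$. For $v=(z-x)^{-1}$ we have $v[x,y]=v(x)v(y)$. Reflection symmetry gives $\mu_\tau\Theta(x)=0$, so (16) yields

$$
M(z)\sqrt{z^2-4s}\;\beta(z)+g\,\mu_\tau\Theta(x^2)=O(1+\mathcal B^2/N).
$$

Thus $\mathcal B\le C(1+\mathcal B^2/N)$, with $C$ independent of $d$. The definition of $\Omega$ gives $\mathcal B\le CdN$, so $\mathcal B=O(1)$ once $d$ is small.

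It follows that $\Theta(F)$ has bounded moments for every fixed $F$ analytic inside and on $\Gamma$. For such $v$, the right side of (16) is $-\Theta(\Xi v)+(1/\lambda-1)\rho_\tau(v')+O(1/N)$ in $L^2(\mu_\tau)$. Taking its mean with $v=r$ gives (11). Multiplying by $\phi$ and integrating by parts gives

$$
\operatorname{Cov}_\tau\big(\phi,\Theta(\Xi v)\big)=\frac1{\lambda N}\mu_\tau\Big(\sum_iv(x_i)\partial_i\phi\Big)+O\big(N^{-1}\mu_\tau(\phi^2)^{1/2}\big). \tag{17}
$$

Since $\partial_\tau\mu_\tau(\phi)=-\frac{\lambda N}2\operatorname{Cov}_\tau(\phi,\Theta(x^2))$, the case $v=r$ is (12). This proves (III). Taking for $\phi$ a cut-off linear statistic, we also get

$$
\begin{aligned}
\operatorname{Cov}_\tau\big(\Theta(F),\Theta(\Xi v)\big)&=\frac{\rho_\tau(F'v)}\lambda+O(1/N),\\
\partial_\tau\mu_\tau\Big(\sum_i F(x_i)\Big)&=-\frac N2\rho_\tau(F'r)+O(1).
\end{aligned}\tag{18}
$$

We next restore the trace-squared term by a Gaussian integral, as in [7]. The use of this device to bound spectral gaps follows [15]. For $h>0$,

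$$
e^{-S}\propto\int d\tau\,e^{-\lambda N^2(\tau-t)^2/4h}\,e^{-S_\tau}.
$$

Given $x$, the variable $\tau$ is normal with mean $t-hm$ and variance $2h/\lambda N^2$. Hence, for $\Psi\ge0$ supported in $\Omega'=\Omega\cap\{|t-hm-\tau_*|<\iota/2\}$,

$$
\int\Psi\,d\mu=\big(1+O(e^{-cN^2})\big)\int_I\mu_\tau(\Psi)\,\nu(d\tau),\qquad \nu(d\tau)=e^{-\Phi}d\tau. \tag{19}
$$

Here $e^{-\Phi}$ is the Gaussian weight times $\int_\Omega e^{-S_\tau}$. The range $|\tau-\tau_*|>3\iota/4$ carries only a fraction $O(e^{-cN^2})$ of (19). By (11), $\Phi'=\Phi_0'+O(1)$, where

$$
\Phi_0'(\tau)=\frac{\lambda N^2}{2h}\Big[T(\tau)-t+h\Big(\frac1\lambda-1\Big)\frac{J(\tau)}N\Big]. \tag{20}
$$

Let $\hat\varepsilon_0\le\hat\varepsilon_1\le\cdots$ be the Dirichlet levels on $I$ of the quotient

$$
\frac4{\lambda N^2K_*}\;\frac{\int f'^2e^{-\Phi_0}d\tau}{\int f^2e^{-\Phi_0}d\tau}. \tag{21}
$$

**(IV)** *Let $t_N\to t$, with $t$ close enough to $T(s_*)$ and all of $\mathcal S(t)$ close enough to $\rho_*$. If $N^2\hat\varepsilon_k\to\infty$, then for large $N$*

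$$
\varepsilon_k\ge(1-C\eta)\Big(\frac1{\hat\varepsilon_k}+\frac1{\omega_-}\Big)^{-1}-\frac CN. \tag{22}
$$

*The constant multiplying $\eta$ is absolute. For $h=0$ and $k=1$ the same bound holds without the term $1/\hat\varepsilon_1$.*

Suppose first that $\phi$ is supported in $\Omega'$. Put $f(\tau)=\zeta(\tau)\mu_\tau(\phi)$, where $\zeta$ is a cutoff on $I$ equal to one for $|\tau-\tau_*|\le3\iota/4$. By (15) and (19),

$$
(1-o(1))\|\phi\|^2\le\int f^2d\nu+\frac{\mathcal E(\phi)}{(1-\eta)\omega_-}.
$$

Apply Cauchy-Schwarz to (12), using $\mu_\tau(\sum r(x_i)^2)=NK(\tau)+O(1)$. For small $\iota$ this gives

$$
\frac4{\lambda N^2K_*}\int f'^2d\nu\le(1+\eta)\,\mathcal E(\phi)+\frac C{N^2}\|\phi\|^2 .
$$

The weights $e^{-\Phi}$ and $e^{-\Phi_0}$ are proportional up to factors $e^{\pm C\iota}$. Impose the $k$ linear conditions that $f$ be orthogonal to the first $k$ modes of (21). The two inequalities then give $\|\phi\|^2\le(1+C\eta)(1/\hat\varepsilon_k+1/\omega_-)\mathcal E(\phi)$. For $h=0$, impose $\mu_t(\phi)=0$ and use (15) alone.

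For general $\phi$, take a partition $\chi_1^2+\chi_2^2+\chi_3^2=1$ built from $W_2(L,\rho_*)$ and $\max|x_i|$, with bounded gradients. We can arrange that $\chi_1$ is supported a fixed distance away from $\mathcal S(t)$, that $\chi_2$ is supported in a region covered by (II), and that $\chi_3$ is supported in $\Omega'$. The localization formula [16] gives

$$
\mathcal E(\phi)\ge\sum_j\mathcal E(\chi_j\phi)-\frac CN\|\phi\|^2 .
$$

By (I) and (II), the Rayleigh quotients of $\chi_1\phi$ and $\chi_2\phi$ are at least $cN^2$ and $(1-\eta)\omega_e$. Since $\omega_e\ge\omega_-$, the min-max principle proves (IV).

We can now prove (A) and (B). Fix $t>t_c$, and let $s_*<s_c$ solve $T=t$. Take $I$ so small that $dT/d\tau>0$ on it, and normalize $\nu(I)=1$. By (20) and Laplace's method, $N(\tau-\tau_*)$ is asymptotically normal under $\nu$, with variance $2h/\lambda(1-hs_*^2)$. For $h=0$ take $\nu=\delta_t$.

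Let $\chi$ be a Lipschitz cutoff supported in $\Omega'$ and equal to one on a smaller set of the same form. Under the mixture (19), $\chi=1$ except with probability $e^{-cN}$. The trial function $\chi$ gives $\varepsilon_0\le e^{-cN}$, which completes (A).

The trial space spanned by $\chi$ and $\chi\sum F(x_i)$ gives

$$
\varepsilon_1\le\frac{\rho_*(F'^2)/\lambda+o(1)}{\operatorname{Var}\sum F(x_i)},
$$

where the variance is taken in the mixture. We make two choices of $F$.

For $F=r$, keep only the variance at fixed $\tau$. By (13) and (18) it tends to $\rho_*(r'M^{-2})/\lambda q$. Since $0<r'\le2M_0M^{-2}$, the quotient is at most $2qM_0+o(1)=\omega_e+o(1)$.

For $F'=r$, keep only the variance of the conditional mean. By (18) it tends to $hK^2/2\lambda(1-hs_*^2)$, so the quotient is at most $\omega_b+o(1)$. Together these give

$$
\limsup_N\varepsilon_1\le\min(\omega_e,\omega_b). \tag{23}
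$$

For the lower bound, note that (21) is unitarily equivalent to the semiclassical operator

$$
\frac{4}{\lambda N^2K_*}\Big(-\partial_\tau^2+\frac{\Phi_0'^2}4-\frac{\Phi_0''}2\Big).
$$

By the harmonic approximation [16], its low levels converge to $2n|dT/d\tau|/hK_*$, evaluated at the simple roots of $T=t$. Here $n\ge0$ at a minimum of $\Phi_0$ and $n\ge1$ at a maximum.

If $h\le3g$, then $\mathcal S(t)=\{\rho_*\}$ and $\hat\varepsilon_1\to\omega_b$. Letting $\eta\to0$ in (22) gives

$$
\liminf_N\varepsilon_1\ge\Big(\frac1{\omega_b}+\frac1{\omega_-}\Big)^{-1}. \tag{24}
$$

If $h>3g$, there are two roots near $s_c$, and we apply (IV) with $s_*=s_c$. At both roots $2|dT/d\tau|/hK_*$ is asymptotic, as $\delta\downarrow0$, to the value of $\omega_b$ at the stable root. Since this tends to zero and $\eta$ is arbitrary, $\liminf_N\varepsilon_1\ge(1-o(1))\,\omega_b$.

It remains to expand (3). Put $u=1-s^2/s_c^2$ at the stable root.

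- For $h>3g$, we have $\delta\sim(h-3g)u^2/4\sqrt h$ and $\omega_b=2u/hK\to0$, while $\omega_e$ stays positive.
- For $h=3g$, we have $\delta\sim\sqrt h\,u^3/6$ and $K\to3s_c^3$. Thus $\omega_b\sim\frac23\sqrt h\,u$, which is much smaller than $\omega_-\asymp\sqrt u$.
- For $h<3g$, we have $\delta\sim(3g-h)u^2/4\sqrt{3g}$ and $q\to0$. Thus $\omega_-\sim\omega_e\sim4\sqrt{gu}$, while $\omega_b$ stays bounded away from zero.

In each case the upper and lower bounds agree asymptotically and give (4). This proves (B).

For (C), take $h=s_*=1$. From (3),

$$
T-t_c=\frac{(\tau-\tau_*)^2}{1-3g}+O(|\tau-\tau_*|^3).
$$

With $\tau=\tau_*+\ell Y$, equation (20) becomes

$$
\frac12\frac{d\Phi_0}{dY}=Y^2\big(1+O(\ell|Y|)\big)-\sigma+O\big(|Y|/N\ell\big), \tag{25}
$$

and this expansion may be differentiated. The prefactor in (21) becomes $4/\lambda N^2K\ell^2=\ell/(1-3g)K$.

The associated Schrödinger potential converges locally uniformly to $(Y^2-\sigma)^2-2Y$. For small $\iota$ it is at least $Y^4/2-C$ on the whole interval. Hence $\hat\varepsilon_k$ has the asymptotics (5). As $\ell\gg1/N$ and $\eta$ is arbitrary, (22) gives the lower bound in (C).

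For the upper bound, let $F'=r$ at $\tau_*$ and define the collective coordinate

$$
\mathsf y=-\frac2{NK}\Big(\sum_iF(x_i)-\mu_{\tau_*}\Big(\sum_iF(x_i)\Big)\Big).
$$

By (18) and Gaussian concentration,

$$
\begin{gathered}
\mu_\tau(\mathsf y)=\ell Y\big(1+O(\ell|Y|+1/N)\big),\qquad |\nabla\mathsf y|^2=\frac{4L(r^2)}{NK^2},\\
\mu_\tau\big(|\mathsf y-\mu_\tau(\mathsf y)|>u\big)\le2e^{-cN^2u^2}.
\end{gathered}
$$

Take $\phi=\chi f(\mathsf y/\ell)$ with $f\in C_c^\infty(\mathbb R)$, and use (19). For bounded $Y$, we have $\mathsf y/\ell\to Y$ and $L(r^2)\to K$ in probability, and $\chi=1$ except with probability $e^{-cN}$. Also $\Phi-\Phi(\tau_*)\to2W(Y)$ by (25).

For $|Y|$ larger than a constant depending on $f$, the probability that $\mathsf y/\ell$ lies in the support of $f$ is at most $2e^{-cY^2/\ell}$. The relative weight $e^{\Phi(\tau_*)-\Phi}$ is at most $e^{C(1+|Y|^3)}$, and $|Y|^3\le\iota Y^2/\ell$. This range is therefore negligible for small $\iota$. We obtain

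$$
\frac{\mathcal E(\phi)}{\|\phi\|^2}=\frac{\ell}{(1-3g)K}\left(\frac{\int f'^2e^{-2W}dY}{\int f^2e^{-2W}dY}+o(1)\right),
$$

uniformly on finite dimensional spaces of $f$. The min-max values of the last quotient are the $e_k(\sigma)$, which completes the proof of (C).

The critical points of the matrix model are thus quantum critical points of the $N$-body problem, at every inverse square coupling. In the branched polymer and crossover cases the gap exponent equals the susceptibility exponent, and the amplitudes in (4) do not depend on $\lambda$. On the branched polymer line, $\lambda$ enters the double scaled spectrum only through the scale $\ell$ and a shift of order $1/N$ in the critical coupling. This shift is much larger than the window $N^{-4/3}$. We have not determined the finite $N$ windows at the crossover and in the pure gravity case, where (B) takes $N\to\infty$ first. The factor $(1-3g)^{-2/3}$ in (5) diverges at the crossover, which suggests that a different power of $N$ takes over there.
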